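\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Rigidity and Stability for the Length\\[2mm]
of the Shortest Closed Geodesics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\def\thefootnote{}
\footnotetext{{\it Mathematics Subject Classification.} 53C20, 53C22.}
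\footnotetext{{\it Key words and phrases.} Closed geodesics, intermediate
Ricci curvature, radius, loop spaces, Morse theory.}

\begin{abstract}
We characterize the round $d$-sphere by the length of its shortest closed
geodesics under a lower bound on the $m$-th intermediate Ricci curvature,
$m\le d/2$. For sectional curvature at least $1$, we show that this length is
at most $\pi$ plus the radius, and we deduce Lipschitz stability of the sphere
with the optimal rate.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension
$d\ge2$, $k$ is a positive number, and $S^d_k$ is the round sphere of radius
$1/k$. For $1\le m\le d-1$, we write $\Ric_m\ge mk^2$ if the sectional
curvature $K$ satisfies
\[
 K(v\wedge e_1)+\dots+K(v\wedge e_m)\ge mk^2
\]
for all orthonormal vectors $v,e_1,\dots,e_m$. The condition becomes weaker as
$m$ grows, from $K\ge k^2$ for $m=1$ to $\Ric\ge(d-1)k^2$ for $m=d-1$. It always
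makes $M$ compact, with $\diam M\le\pi/k$. Let $\ell(M)$ be the length of a
shortest closed geodesic, self-intersections being allowed, and let
$\rad M=\min_p\max_q\dist(p,q)$ be the radius.

Itokawa and Kobayashi [IK] characterized $S^d_k$ by the conditions $K\ge k^2$
and $\ell(M)=2\pi/k$, and asked whether a bound on the Ricci curvature would
suffice. We extend their theorem to the first half of the range of $m$. We also
prove an inequality whose equality case, for $m=1$, is their theorem.

\begin{mainthm}
Suppose that $M$ satisfies $\Ric_m\ge mk^2$.

{\rm(a)} If $m\le d/2$, then $\ell(M)\le2\pi/k$, and equality holds only if $M$
is isometric to $S^d_k$.

{\rm(b)} For every $m$,
\[
 \ell(M)\le\Big\lceil\frac{d-1}{d-m}\Big\rceil\frac{\pi}{k}+\rad M .
\]
In particular, $K\ge k^2$ implies $\ell(M)\le\pi/k+\rad M$.
\end{mainthm}

The inequality in (a) comes from a count of conjugate points; the substance of
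(a) is the case of equality. As soon as $m\ge2$, the hypothesis permits negative
sectional curvatures, so the comparison theorems of Rauch, Berger and Toponogov
do not apply. In the last inequality of (b), the right side cannot be replaced by
$2\rad M$, or even by $2\diam M$. Indeed, Balacheff, Croke and Katz [BCK] found
metrics on $S^2$, arbitrarily near the round one, with $\ell>2\diam$.

Let us compare this with earlier work. For $m=1$, the equality case of (a) is

\begin{thmA}[Itokawa--Kobayashi {[IK]}, Rademacher {[R1]}]
If $K\ge k^2$ and $\ell(M)=2\pi/k$, then $M$ is isometric to $S^d_k$.
\end{thmA}

Rademacher's version is stronger, since it replaces $\ell(M)$ by the critical
length of the lowest homology class of the free or based loop space. That version
also extends to $m\le d/2$; see Remark~1. The arguments of [IK] and [R1] rest on
the second Rauch comparison theorem. We keep the open-and-closed scheme of [IK]
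and the approximation by regular values of the exponential map from [R1], but we
obtain openness from the strong minimum principle.

For the Ricci curvature, Rotman [Ro] proved $\ell(M)\le8(d-1)\pi/k$. This was
improved as follows.

\begin{thmB}[Rademacher {[R2]}]
If $\Ric\ge(d-1)k^2$, then $\ell(M)\le d\pi/k$.
\end{thmB}

Part (b) lowers this bound to $(d-1)\pi/k+\rad M$. The only stability result for
Theorem~A that we know concerns surfaces. It is proved by compactness and gives
no rate.

\begin{thmC}[M\'aximo--Stufflebeam {[MS]}]
For each $\delta>0$ there is an $\ep>0$ such that every closed surface with
$K\ge1$ and $\ell\ge2\pi-\ep$ is $\delta$-close to $S^2_1$ in the $C^0$
Cheeger--Gromov distance.
\end{thmC}

From (b) we obtain stability in every dimension, with a linear rate.

\begin{cor}
There are positive constants $\ep_d$ and $C_d$, depending only on $d$, with the
following property. If $K\ge k^2$ and $\ell(M)\ge(2\pi-\ep)/k$ with
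$0\le\ep\le\ep_d$, then $M$ is diffeomorphic to the standard sphere, and there is
a homeomorphism $h:M\to S^d_k$ such that
\[
 \big|\dist(h(x),h(y))-\dist(x,y)\big|\le C_d\,\ep\,\dist(x,y)
 \qquad(x,y\in M).
\]
\end{cor}

Round spheres of radius slightly less than $1/k$ show that the order in $\ep$ is
optimal. No upper curvature bound or lower volume bound is assumed. The diameter
behaves differently: according to the recent preprint [GQTT], exotic $7$-spheres
carry metrics with $K>1$ and diameter arbitrarily close to $\pi$.

We do not settle the question of Itokawa and Kobayashi. For $d/2<m\le d-1$, and
in particular for the Ricci curvature when $d\ge3$, we have neither a proof of
(a) nor a counterexample. Remark~2 shows where our argument stops.

\section{Preliminaries}

We rescale so that $k=1$, assume $\Ric_m\ge m$, and write $\ell=\ell(M)$.
Homology and cohomology have coefficients in $\Z_2$ unless we say otherwise.

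An {\it arc} is an $H^1$ map of a compact interval into $M$. When it is regarded
as a point of a path space, the interval is rescaled to $[0,1]$. We write $L$ for
length, $\Omega_{xy}$ for the space of arcs from $x$ to $y$, and $\Omega$ for the
free loop space, in which $M$ sits as the constant loops. A superscript $<t$
selects the arcs of {\it length} less than $t$.

The arc $\alpha*\beta$ is $\alpha$ followed by $\beta$, and $\bar\alpha$ is
$\alpha$ reversed. We apply these operations to chains of arcs as well. Changing
the time allotted to the factors, or inserting a constant factor, is a homotopy
that preserves length, and we do so without comment. If $\dist(x,y)$ is less than
the injectivity radius, $[x,y]$ is the minimal geodesic from $x$ to $y$. For $v$
in the unit sphere $U_pM$, we put $\gamma_v(t)=\exp_p tv$.

In a parallel orthonormal normal frame along a geodesic of unit speed, write the
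Jacobi equation as
\[
 X''+(I+T(t))X=0 .
\]
The curvature assumption says that the symmetric matrix $T(t)$, of size $d-1$, is
{\it $m$-nonnegative}: its trace on every $m$-dimensional subspace is
nonnegative. Such matrices form a closed convex cone, and each has at most $m-1$
negative eigenvalues. We call a geodesic arc {\it round} if $T\equiv0$ along it.
The {\it index} of a geodesic arc always means the index of the form
\[
 Q(X)=\int\big(|X'|^2-|X|^2-\langle TX,X\rangle\big)\,dt
\]
on normal fields that vanish at both ends. It is a lower semicontinuous function
of the arc. The following estimate is well known; compare [W].

\begin{prop}
A geodesic arc of length greater than $j\pi$, where $j$ is a positive integer,
has index at least $j(d-m)$.
\end{prop}

\begin{proof}
Cut the arc into $j$ pieces of length $s>\pi$. On a piece $[0,s]$, the matrix
$\int_0^s\sin^2(\pi t/s)\,T\,dt$ is $m$-nonnegative, so it is nonnegative on a
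subspace of dimension $d-m$. For $x\ne0$ in this subspace,
$Q(\sin(\pi t/s)\,x)<0$. Fields supported on different pieces are
$Q$-orthogonal.
\end{proof}

Call $A>0$ an {\it index threshold} if every geodesic arc longer than $A$ has
index at least $d-1$. By Proposition~1, $\lceil(d-1)/(d-m)\rceil\pi$ is an index
threshold.

Let $V_1,\dots,V_{d-1}$ be linearly independent smooth normal fields along a
geodesic arc $\gamma$, vanishing near its ends, on whose span $Q$ is negative
definite. We call
\[
 \tau(x)=\exp_\gamma\Big(\sum x_iV_i\Big),\qquad x\in\R^{d-1},\ |x|\le1,
\]
an {\it unstable simplex} at $\gamma$ if $L(\tau(x))<L(\gamma)$ for $x\neq0$, and
we regard it as a $(d-1)$-chain. By the second variation formula, after
multiplying the $V_i$ by a small constant we have
\begin{equation}\label{depth}
 L(\tau(x))\le L(\gamma)-\delta|x|^2
\end{equation}
for some $\delta>0$. The length is a smooth function of $x$ and of the initial
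vector of $\gamma$, and $x=0$ is a critical point for every initial vector.
Hence, if we keep the coefficients of the $V_i$ in a smoothly varying parallel
frame, one constant and one $\delta$ serve for all nearby geodesics. If $\beta$
prolongs $\gamma$ as a geodesic, then $\tau*\beta$ is an unstable simplex at
$\gamma*\beta$.

We use the following standard facts of Morse theory; see
[Mi, \S\S3, 16, 17, 22] and [K, Chapter~2].

\begin{thmD}
{\rm(i)} If $0<t\le\ell$, the inclusion $M\subset\Omega^{<t}$ is a weak homotopy
equivalence.

{\rm(ii)} If $A$ is an index threshold and $A<s\le t\le\infty$, the pair
$(\Omega_{xy}^{<t},\Omega_{xy}^{<s})$ is $(d-2)$-connected for all $x,y$. In
particular, $H_{d-2}(\Omega_{xy}^{<t},\Omega_{xy}^{<s})=0$.

{\rm(iii)} Let $y$ be a regular value of $\exp_x$ and let $t>0$. For small
$\eta>0$, the space $H_{d-1}(\Omega_{xy}^{<t+\eta},\Omega_{xy}^{<t})$ has a basis
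with one element for each geodesic in $\Omega_{xy}$ of length $t$ and index
$d-1$. Any unstable simplex at the geodesic represents this element.
\end{thmD}

These facts are usually stated for the energy $E=\int_0^1|\gamma'|^2$. They carry
over because $\{E<t^2\}\subset\{L<t\}$ is a weak homotopy equivalence. To see
this, deform a compact family of arcs into geodesic polygons with short edges,
increasing neither $L$ nor $E$. Then change the time spent on each edge linearly
until it is proportional to the length of the edge plus a small constant. During
this change $E$ is convex, and it ends close to $L^2$. In (iii), one may shrink
an unstable simplex until $E$ too has its only maximum at the center.

The next statement is the argument of Lyusternik and Fet.

\begin{prop}
Suppose that $\ell$ exceeds some index threshold. Then $M$ is a homotopy sphere,
and there is a class $\omega\in H^{d-1}(\Omega,\Omega^{<\ell})$ whose image in
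$H^{d-1}(\Omega_{pp})$ is nonzero for every $p$.
\end{prop}

\begin{proof}
For $0\le j\le d-2$, Theorem D\,(ii) deforms any map $S^j\to\Omega_{pp}$ into
$\Omega_{pp}^{<\ell}$, and (i) then deforms it within $\Omega$ into $M$. The case
$j=0$ shows that $M$ is simply connected. The constant loops form a section of
the evaluation fibration $\Omega\to M$, so
$\pi_j(\Omega_{pp})\to\pi_j(\Omega,M)$ is bijective for $j\ge1$. Thus
$\pi_{j+1}(M)=\pi_j(\Omega_{pp})=0$ for $j\le d-2$, and $M$ is a homotopy sphere.
By the Hurewicz theorem,
$H_{d-1}(\Omega_{pp};\Z)\to H_{d-1}(\Omega,M;\Z)$ is an isomorphism of infinite
cyclic groups. Now use universal coefficients and Theorem D\,(i).
\end{proof}

For a nonzero class $\xi\in H^{d-1}(\Omega_{xy},\Omega_{xy}^{<a})$, define its
{\it level} by
\[
 \lambda(\xi)=\inf\{t>a\,:\,\xi\text{ does not vanish on }
 H_{d-1}(\Omega_{xy}^{<t},\Omega_{xy}^{<a})\}.
\]
In the situation of Proposition~2, let $\sigma\in\Omega_{yx}$ satisfy
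$a+L(\sigma)\le\ell$. Then
\[
 \omega_\sigma(z)=\omega(z*\sigma)
\]
defines a class $\omega_\sigma\in H^{d-1}(\Omega_{xy},\Omega_{xy}^{<a})$. It is
nonzero, because appending $\sigma$ is a homotopy equivalence
$\Omega_{xy}\to\Omega_{xx}$. Since $\omega$ vanishes on chains in
$\Omega^{<\ell}$,
\begin{equation}\label{level}
 \lambda(\omega_\sigma)\ge\ell-L(\sigma).
\end{equation}

\section{Proof of the Main Theorem}

Both parts use the following lemma, which finds a single geodesic that detects a
given class. Its proof is deferred to \S4.

\begin{lemma}
Let $a$ exceed some index threshold, let $y$ be a regular value of $\exp_x$, and
let $0\ne\xi\in H^{d-1}(\Omega_{xy},\Omega_{xy}^{<a})$. There is a geodesic
$\gamma\in\Omega_{xy}$ of length $\lambda(\xi)$ and index $d-1$ with the
following property. If $\tau$ is an unstable simplex at $\gamma$ and
$\partial\tau$ lies in $\Omega_{xy}^{<s}$, where $a\le s\le\lambda(\xi)$, then
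there is a chain $w$ in $\Omega_{xy}^{<s}$ such that $\partial(\tau+w)$ lies in
$\Omega_{xy}^{<a}$ and $\xi(\tau+w)=1$.
\end{lemma}

\medskip\noindent
{\it Proof of Part} (a).\quad
Assume that $m\le d/2$ and $\ell\ge2\pi$. We must show that $M$ is isometric to
$S^d_1$. We begin with two lemmas on the Jacobi equation.

\begin{lemma}
A geodesic arc of length at least $2\pi$ and index at most $d-1$ has length
$2\pi$ and is round. Moreover, there is an index threshold less than $2\pi$.
\end{lemma}

\begin{proof}
Since $2(d-m)\ge d$, Proposition~1 shows that the length is $2\pi$. Consider the
fields
\[
 X_{x,y}(t)=\begin{cases}(\sin t)\,x,&0\le t\le\pi,\\
 (\sin t)\,y,&\pi\le t\le2\pi,\end{cases}
 \qquad x,y\in\R^{d-1}.
\]
We have $Q(X_{x,y})=-\langle B_1x,x\rangle-\langle B_2y,y\rangle$, where
\[
 B_1=\int_0^\pi\sin^2t\;T\,dt,\qquad B_2=\int_\pi^{2\pi}\sin^2t\;T\,dt
\]
are $m$-nonnegative. Let $N$ be the common kernel of all the $T(t)$, and put
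$\nu=\dim N$. The field $X_{x,y}$ is a Jacobi field exactly when $x=y\in N$.

Let $r_i$ be the number of nonnegative eigenvalues of $B_i$. Then $Q\le0$ on a
space of fields $X_{x,y}$ of dimension $r_1+r_2$. Project this space to the sum
of the negative eigenspaces of $Q$. The kernel of the projection consists of
Jacobi fields, so
\begin{equation}\label{count}
 r_1+r_2-\nu\le d-1 .
\end{equation}
Each $B_i$ vanishes on $N$. If $\nu\le m-1$, then $B_i$ has at most $m-1-\nu$
negative eigenvalues, so $r_i\ge d-m+\nu$. The left side of (\ref{count}) is then
at least $2(d-m)\ge d$, which is impossible. Hence $\nu\ge m$, which forces
$B_i\ge0$. Now $r_i=d-1$, and (\ref{count}) gives $\nu=d-1$. Thus the arc is
round.

A round arc of length $2\pi$ has index $d-1$. So every geodesic arc of length
$2\pi$ has index at least $d-1$. By semicontinuity and the compactness of the unit
tangent bundle, the same holds for some smaller length.
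\end{proof}

The next lemma says that, near a round arc, the Laplacian comparison remains
valid beyond the first conjugate points. We write $|\cdot|$ for the operator
norm.

\begin{lemma}
There is a $\theta=\theta(d)>0$ with the following property. Let
$s\in[\frac\pi4,\frac{3\pi}4]\cup[\frac{5\pi}4,\frac{7\pi}4]$, and let $T$ be
continuous and $m$-nonnegative on $[0,s]$, with $|T|\le\theta$. Then the matrix
solution of
\[
 Y''+(I+T)Y=0,\qquad Y(0)=0,\quad Y(s)=I,
\]
satisfies $\tr Y'(s)\le(d-1)\cot s$, with equality only if $T\equiv0$.
\end{lemma}

\begin{proof}
First, there is a constant $C=C(d)$ such that
\begin{equation}\label{cone}
 |T|\le C\tr T
\end{equation}
for all $m$-nonnegative $T$. This is clear for $d=2$. For $d\ge3$ we have
$m<d-1$. If $\tr T\le0$, then all sums of $m$ eigenvalues vanish, since they are
nonnegative and their mean is not positive. The eigenvalues are then equal, and
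hence zero. So (\ref{cone}) follows by compactness.

Put $y(t)=\sin t/\sin s$ and $Z=Y-yI$. The Dirichlet Green function $G$ of
$-d^2/dt^2-1$ on $[0,s]$ satisfies $|G|\le\sqrt2$, and
\[
 Z(t)=\int_0^sG(t,u)\,T(u)\big(y(u)I+Z(u)\big)\,du .
\]
For small $\theta$ this equation has a unique solution, and
$\max|Z|\le2\int_0^s|y||T|$. Integrating $(yY'-y'Y)'=-yTY$ and using the
Cauchy--Schwarz inequality, we get
\begin{align*}
 \tr Y'(s)-(d-1)\cot s
 &=-\int_0^sy^2\tr T-\int_0^sy\tr(TZ)\\
 &\le-\int_0^sy^2\tr T+2(d-1)\Big(\int_0^s|y||T|\Big)^2\\
 &\le-\int_0^sy^2\big(\tr T-4\pi(d-1)\theta\,|T|\big).
\end{align*}
By (\ref{cone}), for small $\theta$ the last expression is at most
$-\frac12\int_0^sy^2\tr T$. This is negative unless $T\equiv0$.
\end{proof}

By Lemma~2, Proposition~2 applies. So $M$ is simply connected and the class
$\omega$ is defined. Fix $p\in M$ and consider the compact set
\[
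 \cC=\{v\in U_pM\,:\,\gamma_v(2\pi)=p\text{ and }\gamma_v|_{[0,2\pi]}
 \text{ is round}\}.
\]
Put $s_0=5\pi/4$, and choose a smooth function $\chi$ with compact support in
$(0,s_0)$ and $\int(\chi'^2-\chi^2)<0$. For $v\in U_pM$ and $x\in v^\perp$ with
$|x|\le1$, let $x(t)$ be the parallel field along $\gamma_v$ with $x(0)=x$, and
set
\[
 \tau_v(x)(t)=\exp_{\gamma_v(t)}\big(\chi(t)x(t)\big),\qquad0\le t\le s_0 .
\]
After multiplying $\chi$ by a small constant, we obtain from (\ref{depth}) a
$\delta>0$ and an open neighborhood $\mathcal U$ of $\cC$ such that, for
$v\in\mathcal U$, $\tau_v$ is an unstable simplex with
$L(\tau_v(x))\le s_0-\delta|x|^2$.

Let $v\in\mathcal U$, and let $\sigma$ be an arc from $\gamma_v(s_0)$ to $p$ with
$s_0+L(\sigma)<2\pi+\delta$. The boundary of $\tau_v*\sigma$ lies in
$\Omega^{<2\pi}$, so we may define
\[
 \deg(v,\sigma)=\omega(\tau_v*\sigma)\in\Z_2 .
\]
By homotopy invariance, this is a locally constant function of $(v,\sigma)$.
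Since $\omega$ vanishes on chains in $\Omega^{<2\pi}$,
\begin{equation}\label{deg}
 \deg(v,\sigma)=1\quad\Longrightarrow\quad s_0+L(\sigma)\ge2\pi .
\end{equation}
We set
\[
 \cC^*=\{v\in\cC\,:\,\deg(v,\gamma_v|_{[s_0,2\pi]})=1\}.
\]

\begin{lemma}
The set $\cC^*$ is closed and nonempty.
\end{lemma}

\begin{proof}
It is closed because $\deg$ is locally constant. Choose $a<2\pi$ above an index
threshold. By Sard's theorem there are regular values $q_i\to p$ of $\exp_p$. Put
$\sigma_i=[q_i,p]$ and $\ep_i=L(\sigma_i)$. For large $i$, apply Lemma~1 to
$\omega_{\sigma_i}\in H^{d-1}(\Omega_{pq_i},\Omega_{pq_i}^{<a})$. It gives a
geodesic $\gamma_{v_i}|_{[0,\lambda_i]}$ of index $d-1$, and
\[
 2\pi-\ep_i\le\lambda_i\le2\pi
\]
by (\ref{level}) and Lemma~2. We may assume that $v_i\to v$. Then
$\gamma_v|_{[0,2\pi]}$ is a loop of index at most $d-1$, so $v\in\cC$ by Lemma~2.

Put $s=\max(a,2\pi-\delta/2)$. For large $i$ we have $v_i\in\mathcal U$ and
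$s\le2\pi-\ep_i$. The unstable simplex
$\tau_i=\tau_{v_i}*\gamma_{v_i}|_{[s_0,\lambda_i]}$ has its boundary in
$\Omega_{pq_i}^{<s}$. Let $w_i$ be the chain supplied by Lemma~1. Since
$w_i*\sigma_i$ lies in $\Omega^{<2\pi}$,
\[
 1=\omega\big((\tau_i+w_i)*\sigma_i\big)=\omega(\tau_i*\sigma_i)
 =\deg\big(v_i,\gamma_{v_i}|_{[s_0,\lambda_i]}*\sigma_i\big).
\]
Letting $i\to\infty$, we find that $v\in\cC^*$.
\end{proof}

\begin{lemma}
The set $\cC^*$ is open in $U_pM$.
\end{lemma}

\begin{proof}
Let $v\in\cC^*$, and put $q_0=\gamma_v(3\pi/2)$ and
$\hat v=-\gamma_v'(2\pi)$. Since the loop is round, $\exp_p$ is a local
diffeomorphism at both $\frac{3\pi}2v$ and $\frac\pi2\hat v$, and it sends both
vectors to $q_0$. So for $q$ in a small ball $B$ about $q_0$ we can write
\[
 q=\gamma_{u(q)}(f(q))=\gamma_{\hat u(q)}(g(q)),
\]
where $u,\hat u:B\to U_pM$ and $f,g:B\to\R$ are smooth and take the values
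$v,\hat v,\frac{3\pi}2,\frac\pi2$ at $q_0$. By the Gauss lemma, $\nabla f$ and
$\nabla g$ are the final velocities of these two arcs. The Laplacian of either
function is the number $\tr Y'(s)$ for the corresponding arc. We take $B$ so small
that Lemma~3 applies to both arcs and that
\[
 \deg\Big(u(q),\ \gamma_{u(q)}|_{[s_0,f(q)]}*
 \overline{\gamma_{\hat u(q)}|_{[0,g(q)]}}\Big)=1
\]
for all $q\in B$. By (\ref{deg}), $f+g\ge2\pi$ on $B$, with equality at $q_0$.
Since $\sin f<0<\sin g$ and $\sin(f+g)\ge0$, Lemma~3 gives
\[
 \Delta(f+g)\le(d-1)(\cot f+\cot g)
 =(d-1)\frac{\sin(f+g)}{\sin f\,\sin g}\le0 .
\]
By the strong minimum principle, $f+g\equiv2\pi$ on $B$.

It follows that $\nabla f=-\nabla g$, so the two arcs join to form a geodesic
loop at $p$ of length $2\pi$. Equality holds in Lemma~3 for both arcs, so this
loop is round. Hence $u(B)\subset\cC^*$. Finally, $u$ is a submersion, so $u(B)$
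is a neighborhood of $v$.
\end{proof}

As $U_pM$ is connected, Lemmas 4 and 5 give $\cC^*=U_pM$. In particular, all
sectional curvatures at $p$ equal $1$. The point $p$ was arbitrary and $M$ is
simply connected, so $M$ is isometric to $S^d_1$. This proves (a).
\hfill$\Box$

\begin{remark}
Once $\omega$ was found, we evaluated it only on loops based at $p$. So let $M$ be
a homotopy sphere with $\Ric_m\ge m$, $m\le d/2$. In place of $\ell\ge2\pi$,
assume that for one point $p$ the generator of $H_{d-1}(\Omega_{pp})$ has no
representative in $\Omega_{pp}^{<2\pi}$. The dual class then lifts to
$H^{d-1}(\Omega_{pp},\Omega_{pp}^{<2\pi})$, and the same proof gives $\cC=U_pM$.
Thus the metric is that of $S^d_1$ in polar coordinates about $p$, so $K=1$ off
the cut locus of $p$, and hence everywhere. This extends the rigidity theorem of
[R1] to $m\le d/2$.
\end{remark}

\begin{remark}
As a statement about the Jacobi equation, Lemma~2 fails for every $m>d/2$. On
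$[0,9\pi/4]$, take
\[
 T(t)=\varphi(t)\,{\rm diag}(\underbrace{-1,\dots,-1}_{m-1},
 \underbrace{m-1,\dots,m-1}_{d-m}),
\]
where $\varphi\ge0$ approximates a large multiple of the sum of the point masses
at $3\pi/4$ and $3\pi/2$. These points cut the interval into pieces shorter than
$\pi$. So the first $m-1$ directions contribute nothing to the index, and each of
the others contributes at most $2$. The index is therefore at most
$2(d-m)\le d-1$.
\end{remark}

\medskip\noindent
{\it Proof of Part} (b).\quad
Put $A=\lceil(d-1)/(d-m)\rceil\pi$ and $\rho=\rad M$, so that $A$ is an index
threshold and $\rho\le\pi\le A$. Suppose that $\ell>A+\rho$. Choose $\eta>0$,
less than the injectivity radius, with $A+\rho+6\eta<\ell$, and put
\[
 a=A+4\eta,\qquad b=\rho+2\eta .
\]
Then $2b<a+b<\ell$. Proposition~2 applies, and each $\sigma\in\Omega_{yx}^{<b}$
gives a class $\omega_\sigma\in H^{d-1}(\Omega_{xy},\Omega_{xy}^{<a})$.

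By Theorem D\,(ii), we can add a chain in $\Omega_{xy}^{<a}$ to any relative
$(d-1)$-cycle $z$ of $(\Omega_{xy},\Omega_{xy}^{<a})$ so as to arrange that
\begin{equation}\label{room}
 \partial z\ \text{ lies in }\ \Omega_{xy}^{<A+\eta}.
\end{equation}
This leaves room to move the end points by $\eta$. Since the step can be repeated,
we can carry a relative cycle along a path of any length.

\begin{lemma}
The class $\omega_\sigma$ is the same for all $\sigma\in\Omega_{yx}^{<b}$.
\end{lemma}

\begin{proof}
By a {\it bigon} we mean a pair $(\sigma_0,\sigma_1)$ of arcs of length less than
$b$ with the same initial point and the same final point. Call it {\it bad} if
$\omega_{\sigma_0}\ne\omega_{\sigma_1}$.

We first show that a bad bigon remains bad under deformation. Let
$(\sigma_0^u,\sigma_1^u)$, $0\le u\le1$, be a path of bigons running from $y_u$ to
$x_u$, and suppose that it is bad at $u=0$. After subdividing, we may assume that
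$x_u$ and $y_u$ stay within $\eta$ of $x_0$ and $y_0$. Take a relative cycle $z$
in $\Omega_{x_0y_0}$ that satisfies (\ref{room}) and
$\omega(z*\sigma_0^0)\ne\omega(z*\sigma_1^0)$. Then
\[
 z_u=[x_u,x_0]*z*[y_0,y_u]
\]
has its boundary in $\Omega_{x_uy_u}^{<a}$. For $i=0,1$, the chains
$z_u*\sigma_i^u$ form a homotopy of relative cycles of $(\Omega,\Omega^{<\ell})$.
So $\omega(z_u*\sigma_i^u)$ does not depend on $u$, and the bigon is bad at $u=1$.

It remains to deform any bigon into a pair of constant arcs, which is not bad.
Deform both arcs into geodesic polygons without increasing their lengths. Slide
one common end point along the longer arc until the two lengths are equal. The
closed polygon $\sigma_0*\bar\sigma_1$ has length less than $2b<\ell$. By Theorem
D\,(i), it contracts to a point through loops of length less than $2b$, which we
may take to be geodesic polygons with short edges and continuously varying
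vertices. Cut each of them at its initial point and at the point halfway along its
length, and parametrize the halves with constant speed. This gives the required
path of bigons.
\end{proof}

Choose $p$ with $\dist(p,q)\le\rho$ for all $q$. For each $q$, let $\xi_q$ be the
common value of $\omega_\sigma$ for $\sigma\in\Omega_{qp}^{<b}$, and put
$\lambda(q)=\lambda(\xi_q)$. By (\ref{level}),
\[
 \lambda_*:=\inf_q\lambda(q)\ge\ell-\rho>a+2\eta .
\]
We shall find a point at which $\lambda$ is less than $\lambda_*$.

Let $z$ be a relative cycle in $\Omega_{pq}$ satisfying (\ref{room}), and let
$\alpha$ be a geodesic arc from $q$ to $q'$ of length less than $\eta$. Then
\begin{equation}\label{move}
 \xi_{q'}(z*\alpha)=\xi_q(z).
\end{equation}
Indeed, let $\sigma$ be a minimal geodesic from $q$ to $p$. By Lemma~6 we may
compute $\xi_{q'}$ with the arc $\bar\alpha*\sigma$, and we can then retract
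$\alpha*\bar\alpha$ along itself. From (\ref{move}) we get
$\lambda(q')\le\lambda(q)+L(\alpha)$, so $\lambda$ is continuous.

Every arc $\gamma_v|_{[0,a]}$ with $v\in U_pM$ has index at least $d-1$. By
(\ref{depth}) and the compactness of $U_pM$, there is a $\delta\in(0,\eta)$ such
that each of these arcs has an unstable simplex whose boundary arcs have length at
most $a-\delta$. Choose a regular value $q$ of $\exp_p$ with
\[
 t:=\lambda(q)<\lambda_*+\delta/4 .
\]
Let $\gamma_v|_{[0,t]}$ be the geodesic that Lemma~1 assigns to $\xi_q$. Let
$\tau_0$ be an unstable simplex at $\gamma_v|_{[0,a]}$ as above, and put
$\tau=\tau_0*\gamma_v|_{[a,t]}$. Lemma~1, with $s=t-\delta/2$, gives a chain $w$
in $\Omega_{pq}^{<t-\delta/2}$ with $\xi_q(\tau+w)=1$. We may assume that
$\tau+w$ satisfies (\ref{room}).

Now move $q$ backward along the geodesic. Put
\[
 t'=t-\delta/4,\qquad q'=\gamma_v(t'),\qquad
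 \beta=\gamma_v|_{[t',t]},\qquad\tau'=\tau_0*\gamma_v|_{[a,t']} .
\]
By (\ref{move}), $\xi_{q'}$ takes the value $1$ on
\[
 (\tau+w)*\bar\beta=\tau'*\beta*\bar\beta+w*\bar\beta .
\]
Retracting $\beta*\bar\beta$ shows that this relative cycle is homologous to
$\tau'+w'+w*\bar\beta$, where $w'$ is the chain swept out by
$\partial\tau'*\beta*\bar\beta$ during the retraction. The arcs in these three
chains have length at most $t'$, $t-3\delta/4$ and $t'$, respectively. Hence
$\lambda(q')\le t'<\lambda_*$. This contradiction proves (b).
\hfill$\Box$

\section{Proof of Lemma 1}

Write $P^t=\Omega_{xy}^{<t}$ and $\lambda=\lambda(\xi)$, and let $\eta>0$ be
small. Since $H_{d-2}(P^\lambda,P^a)=0$ by Theorem D\,(ii), the triple
$(P^{\lambda+\eta},P^\lambda,P^a)$ gives an exact sequence
\[
 H_{d-1}(P^\lambda,P^a)\longrightarrow H_{d-1}(P^{\lambda+\eta},P^a)
 \longrightarrow H_{d-1}(P^{\lambda+\eta},P^\lambda)\longrightarrow0 .
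\]
Every chain in $P^\lambda$ lies in some $P^t$ with $t<\lambda$. So, by the
definition of $\lambda$, the class $\xi$ vanishes on the first group but not on
the second. It therefore induces a nonzero linear form $\bar\xi$ on the third. By
Theorem D\,(iii), there is a geodesic $\gamma$ of length $\lambda$ and index $d-1$
such that $\bar\xi(\tau)=1$ for every unstable simplex $\tau$ at $\gamma$.

Suppose that $\partial\tau$ lies in $P^s$, where $a\le s\le\lambda$. As
$H_{d-2}(P^s,P^a)=0$, there is a chain $w$ in $P^s$ such that $\partial(\tau+w)$
lies in $P^a$. The image of $\tau+w$ in the third group is the class of $\tau$.
Hence $\xi(\tau+w)=\bar\xi(\tau)=1$. This proves Lemma~1, and with it the Main
Theorem.
\hfill$\Box$

\section{Proof of the Corollary}

It is known that $K\ge1$ and an almost maximal radius force $M$ to be close to the
sphere. Mapping $M$ by cosines of distance functions is also a familiar device;
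compare [OSY]. We give the argument in order to obtain the linear rate. The
constants in $O(\cdot)$ depend only on $d$.

Put $f_p=\cos\dist(p,\cdot)$. We need two consequences of $K\ge1$, both contained
in Toponogov's comparison theorem [CE, Chapter~2]. Every triangle of minimal
geodesics has perimeter at most $2\pi$. Also, along every geodesic
$\gamma:\R\to M$ of unit speed, the distribution
\[
 \mu_p=(f_p\circ\gamma)''+f_p\circ\gamma
\]
is a nonnegative measure.

By (b), $\rad M\ge\pi-\ep$. So for each $p$ there is a point $\bar p$ with
$\dist(p,\bar p)\ge\pi-\ep$. For all $x$ we then have
$|\dist(p,x)+\dist(\bar p,x)-\pi|\le\ep$, and so $|f_p+f_{\bar p}|\le\ep$.
Testing $\mu_p+\mu_{\bar p}$ against a fixed nonnegative cutoff function equal to
$1$ on $[0,\pi]$, we find $\mu_p([0,\pi])=O(\ep)$. Let $D_\gamma f_p$ be the right
derivative of $f_p\circ\gamma$ at $0$. For $0\le t\le\pi$,
\begin{equation}\label{sine}
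 f_p(\gamma(t))=f_p(\gamma(0))\cos t+D_\gamma f_p\,\sin t+O(\ep t),
\end{equation}
because the error is $\int_{(0,t)}\sin(t-s)\,d\mu_p(s)$. In particular,
\begin{equation}\label{quarter}
 D_\gamma f_p=f_p(\gamma(\pi/2))+O(\ep).
\end{equation}

Fix a point $p_0$ and an orthonormal basis $e_1,\dots,e_d$ of $T_{p_0}M$, which we
use to identify this space with $\R^d$. Put $p_i=\gamma_{e_i}(\pi/2)$ and
\[
 F=(f_{p_0},f_{p_1},\dots,f_{p_d}):M\longrightarrow\R^{d+1}.
\]
For $p\ne p_0$ outside the cut locus of $p_0$, write $p=\gamma_v(s)$ with
$v\in U_{p_0}M$ and $s=\dist(p_0,p)$, and set
\[
 Z(p)=(\cos s,\,(\sin s)v)=\big(f_p(p_0),\,\nabla f_p(p_0)\big).
\]
By (\ref{quarter}), $F(p)=Z(p)+O(\ep)$. If $x$ is another such point, then
(\ref{sine}), applied along the minimal geodesic from $p_0$ to $x$, gives
$f_p(x)=\langle Z(p),Z(x)\rangle+O(\ep)$. These points are dense, so
\begin{equation}\label{inner}
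 f_p(x)=\langle F(p),F(x)\rangle+O(\ep)\qquad\text{for all }p,x\in M .
\end{equation}
Thus $|F|=1+O(\ep)$, and $h=F/|F|:M\to S^d_1$ is defined for small $\ep$.

Let $\gamma$ be a minimal geodesic from $x$ to $y=\gamma(t)$, where $t>0$, and
put $z=\gamma(\pi/2)$, prolonging $\gamma$ if necessary. Taking $p=x$ in
(\ref{quarter}) gives $f_x(z)=O(\ep)$. By (\ref{inner}), $F(z)$ is then within
$O(\ep)$ of a unit vector $e$ orthogonal to $h(x)$. By (\ref{sine}) and
(\ref{quarter}),
\[
 F(y)=F(x)\cos t+F(z)\sin t+O(\ep t),
\]
and therefore
\[
 \frac{F(y)}{|F(x)|}=h(x)\cos t+e\sin t+O(\ep t).
\]
Hence $\dist(h(x),h(y))=t+O(\ep t)$, which is the required estimate.

For small $\ep$ the map $h$ is injective, so it is a homeomorphism by invariance
of domain. The estimate also gives
${\rm vol}\,M\ge(1-O(\ep))\,{\rm vol}\,S^d_1$. By the theorem of Otsu, Shiohama
and Yamaguchi [OSY], a closed $d$-manifold with $K\ge1$ whose volume is
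sufficiently close to ${\rm vol}\,S^d_1$, in terms of $d$ alone, is diffeomorphic
to the standard sphere. This completes the proof.
\hfill$\Box$

\end{document}
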